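# Invariance of equivariant Seiberg–Witten Floer homology without transition trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ye's theorem that the equivariant Seiberg–Witten Floer homology and cohomology of a rational homology sphere are diffeomorphism invariants up to a shift of degree. The proof covers all coefficient groups and all the spheres $S^{2n-1}$ and $S^\infty$. It uses no transition equation and no gluing of trajectories.

### Table of Contents

1. Introduction
2. Singular version in Coulomb gauge
3. Invariance
4. Cellular version
5. Compactness and exponential convergence
6. Persistence of trajectories

## 1. Introduction

Wang and Ye [17] and Ye [18] associate Morse–Bott complexes with the Seiberg–Witten flow on a rational homology sphere. The configuration space modulo based gauges is multiplied by a sphere $\mathbf S=S^{2n-1}$ or $S^\infty$ and divided by $S^1$. Singular chains on the critical manifolds are then transported along trajectories. The main theorem [18, Theorem 3.1] says that the resulting homology and cohomology do not depend on the metric and perturbations, apart from a shift. We reprove it by identifying the homology with that of a finite-dimensional Conley index.

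**Earlier Proofs**

Ye compares two parameters by a transition equation. He removes its reducible solutions with a spinor perturbation and uses two further families of equations to obtain chain homotopies. Each family needs estimates, transversality, and a compactification with corners in every dimension. For related theories, Marcolli and Wang [11] use obstructed gluing, and Kronheimer and Mrowka [8] use a blow-up with boundary-obstructed gluing.

Manolescu [10] defined an invariant as the Conley index of a finite-dimensional approximation. Its invariance is quick to prove, and our Proposition 3.2 and Lemma 3.3 follow his argument. The difficulty on this route is the comparison with a complex defined by trajectories. For the complex of [8], that comparison is the monograph of Lidman and Manolescu [9], extended to a Morse–Bott setting by Pandit [12]. From [9] we take the plan of matching trajectories by the inverse function theorem. Two observations make the comparison short here.

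**Approximate Flows**

In Coulomb gauge the Seiberg–Witten vector field has the form $T\nabla F$, where $F$ is the Chern–Simons functional and $T$ satisfies a positivity condition. For a spectral projection $\Pi$ we use $\Pi T\Pi\nabla F$ in place of the usual $\Pi T\nabla F$. Then $F$ itself decreases along every approximate flow, so no Lyapunov function has to be built. One inequality of Łojasiewicz–Simon type [15] controls all the flows near their zeros.

**Cellular Version**

We put one filtration on both the Floer complex and an isolating block. A single computation of intersection numbers reduces both to a finite complex $K$, which involves only finitely many trajectories, of index one and two. Only these have to be matched. No higher-dimensional moduli space of the approximate flow has to be made transversal.

That counts of trajectories compute a Conley index is a classical principle; see Floer [5], and Starostka [16] for Hilbert spaces. The complex $K$ has the shape of the $\mathcal S$-complexes of Daemi and Scaduto [4] and their equivariant versions. A cellular model for instanton homology appears in [3].

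**Prerequisites**

We use Sobolev and linear Fredholm theory, the stable manifold theorem, and the basic properties of the Conley index. From [17] and [18] we take only the definition of the groups. The statement of the theorem presupposes that Ye's complex exists, and we do not redo its construction. The complex $K$ is defined, and its homology is proved invariant, independently of that construction.

## 2. Singular version in Coulomb gauge

Let $Y$ be a connected oriented rational homology 3-sphere with a $spin^c$ structure and spinor bundle $W$. A *parameter* $\kappa$ consists of a metric, a base point $y_0$, a real number $\lambda$ and a holonomy perturbation $H$. We write connections as $a_0+a$, where $a_0$ has flat determinant and $a$ is an imaginary 1-form. All inner products are real. After a constant rescaling of spinors, the perturbed Chern–Simons functional has $L^2$-gradient
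$$
\nabla\mathbf{cs}(a,\phi)=\big(-*da+\tau(\phi)+\nabla H(a),\ \not\!\partial_a\phi+\lambda\phi\big),
$$
where $\langle\tau(\phi),b\rangle=\frac12\langle b\cdot\phi,\phi\rangle$. With these conventions,
$$
\langle\tau(\phi)\cdot\phi,\phi\rangle=\tfrac12|\phi|^4,\qquad \not\!\partial_a^{\,2}=\nabla_a^*\nabla_a+\tfrac14\mathrm{scal}+(*da)\cdot\ . \tag{2.1}
$$

We use only that $H$ is gauge invariant and has the following property.

**(H)** $\nabla H$ is bounded in $L^\infty$ and maps bounded sets of $L^{4/5,2}$ to bounded sets. For $s>3/2$ it is a smooth self-map of $L^{s,2}$, bounded with each of its derivatives on bounded sets.

Holonomy perturbations satisfy (H). Their gradients are built from integration along submersive families of loops, the adjoint operation, and composition with smooth functions having bounded derivatives. The first two operations are bounded on $L^\infty$ and on every $L^{s,2}$, and the third obeys the usual composition estimates. Property (H) is convex and independent of the metric, so any two parameters can be joined by a smooth path along which it holds.

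**The Flow**

Since $b_1(Y)=0$, the quotient by based gauges is the vector space $V=\ker d^*\oplus\Gamma(W)$. The circle acts on the spinor, with generator $J(a,\phi)=(0,i\phi)$. Set $L=(-*d,\not\!\partial_0)$, and let $V_s$ be the Sobolev completion of $V$ in the norm $\|x\|_s=\|(1+L^2)^{s/2}x\|_{L^2}$. Put $F=\mathbf{cs}|_V$, and write its $L^2$-gradient in $V$ as $\nabla F=L+c$.

Let $\Delta^{-1}\rho$ be the function vanishing at $y_0$ whose Laplacian is $\rho$ minus its mean. Let $x=(a,\phi)\in V$ and $\nabla\mathbf{cs}(x)=(b,\psi)$. Gauge invariance gives $d^*b=i\langle i\phi,\psi\rangle$. To project $(b,\psi)$ into $V$ we subtract the based gauge direction $(df,-f\phi)$, where
$$
f=i\Delta^{-1}\langle i\phi,\psi\rangle=\Delta^{-1}d^*\tau(\phi). \tag{2.2}
$$
The temporal flow therefore descends to $\dot x+X(x)=0$, with
$$
X(x)=T_x\nabla F(x),\qquad T_x(b,\psi)=\big(b,\ \psi+(\Delta^{-1}\langle i\phi,\psi\rangle)\,i\phi\big).
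$$
If $v=(b,\psi)$ is orthogonal to $Jx$, then $\langle i\phi,\psi\rangle$ has mean zero. Hence $T_x$ defines a symmetric form on $(Jx)^\perp$, and
$$
\langle T_xv,v\rangle_{L^2}=\|v\|_0^2+\|d\Delta^{-1}\langle i\phi,\psi\rangle\|_{L^2}^2\ \ge\ \|v\|_0^2 . \tag{2.3}
$$

A *trajectory* is a solution defined on $\mathbb R$ and bounded in $V_2$. Suppose that the critical orbits $S_\alpha$ of $F$ are nondegenerate, that is, the Hessian at $r\in S_\alpha$ has kernel $\mathbb RJr$. Then every trajectory $u$ converges exponentially to critical points $\pi_\pm u$ (Section 5). The function (2.2) decays along $u$, so integrating it recovers a convergent temporal solution. Thus our trajectories and the maps $\pi_\pm$ are the temporal trajectory classes and temporal projections of [18].

We write $M(I,I')$ for the set of nonconstant trajectories from $I$ to $I'$, modulo translation. A *broken trajectory* is a finite sequence of these with $\pi_+u^i=\pi_-u^{i+1}$.

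**Index and Orientation**

We use the following linear facts; see [8, §§14, 20] and [6]. Let $\Theta(t)$ be a continuous path of bounded operators on $V_2$ with limits at $\pm\infty$, such that $L+\Theta(\pm\infty)$ have no imaginary spectrum. Then
$$
\partial_t+L+\Theta(t):\ L^2(\mathbb R,V_3)\cap L^{1,2}(\mathbb R,V_2)\to L^2(\mathbb R,V_2) \tag{2.4}
$$
is Fredholm. Under concatenation, indices add and determinant lines multiply.

By (2.3), the operator induced by $dX(r)$ on $V/\mathbb RJr$ has real nonzero eigenvalues. Fix a small $\delta>0$. Along paths $u$ from $S_\alpha$ to $S_\beta$, the operators $\partial_t+dX(u)+\delta$ have index $\mu(\alpha)-\mu(\beta)$. This defines $\mu$ up to a constant. Their determinant lines are oriented coherently, that is, compatibly with concatenation.

Let $\mathcal W$ and $\mathcal W'$ be the two spaces in (2.4) with weight $e^{\delta|t|}$. Let $\chi$ be a smooth function equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. For a trajectory $u$, consider
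$$
D_u=\partial_t+dX(u):\ \mathcal W\oplus\chi\,T_{\pi_+u}S_\beta\to\mathcal W'.
$$
Multiplication by $e^{-\delta t}$ identifies its kernel and cokernel with those of $\partial_t+dX(u)+\delta$.

**Definition 2.1.** A parameter is *generic* if all critical orbits are nondegenerate, exactly one of them, $\theta$, is reducible, and $D_u$ is onto for every nonconstant trajectory $u$.

For a generic parameter and $r\in S_\alpha$, the space $M(r,S_\beta)$ is a manifold of dimension $\mu(\alpha)-\mu(\beta)-1$. It is oriented by $\ker D_u=\mathbb R\dot u\oplus T_uM(r,S_\beta)$.

In [17] and [18] these notions are expressed on $Y\times\mathbb R$, which amounts to the same thing. A variation $(b+f\,dt,\psi)$ is brought to the form $d^*b(t)=0$, $f(y_0,t)=0$ by a unique infinitesimal gauge transformation vanishing at $t=-\infty$. This may leave a limit at $+\infty$ tangent to $S_\beta$. The exact part of the linearized curvature equation then determines $f$, because $d$ maps functions vanishing at $y_0$ isomorphically onto exact forms. What remains is $D_u$. So the cokernels, tangent spaces and orientations agree.

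**The Complex**

Let $P_\alpha=S_\alpha\times_{S^1}\mathbf S$, for the diagonal action. The complex of [18] is $C_k=\bigoplus_\alpha C_{k-\mu(\alpha)}(P_\alpha)$. Here $C_*(\cdot)$ denotes generalized cubical chains, a model for singular theory that admits the fibre products below. Let $\partial_O$ be the ordinary boundary, and let $\overline M$ be $M$ together with the broken trajectories. For a chain $\sigma$ in $P_\alpha$,
$$
\partial\sigma=\partial_O\sigma+(-1)^{\dim\sigma}\sum_\beta\pi_+\Big(\sigma\times_{P_\alpha}\big(\overline M(S_\alpha,S_\beta)\times_{S^1}\mathbf S\big)\Big). \tag{2.5}
$$
Fibre products are oriented with $\sigma$ first and the fibre of $\pi_-$ second. (In [18] the sign is placed on $\partial_O$ instead.)

**Definition 2.2.** For an abelian group $G$, we let $FH_*(\kappa;G)$ and $FH^*(\kappa;G)$ be the homology of $C\otimes G$ and the cohomology of $\mathrm{Hom}(C,G)$.

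## 3. Invariance

Our goal is the following result, which is [18, Theorem 3.1].

**Theorem 3.1.** *For generic parameters $\kappa_0,\kappa_1$ there is an integer $m_0$ such that*
$$
FH_k(\kappa_0;G)\cong FH_{k+m_0}(\kappa_1;G),\qquad FH^k(\kappa_0;G)\cong FH^{k+m_0}(\kappa_1;G)
$$
*for all $k$ and $G$, and for $\mathbf S=S^{2n-1}$ $(n\ge1)$ or $S^\infty$. Hence these groups are diffeomorphism invariants of the $spin^c$ manifold $Y$, up to shift.*

Until the proof of this theorem, $\mathbf S=S^{2n-1}$.

Let $\Pi_N$ be the projection onto the sum $V^N$ of the eigenspaces of $L$ with eigenvalues in $[-N,N]$. Define
$$
X_N(x+x')=\Pi_NT_x\Pi_N\nabla F(x)+Lx',\qquad x\in V^N,\ x'\perp V^N .
$$
We allow $N=\infty$, with $\Pi_\infty=1$ and $X_\infty=X$. These fields are equivariant, and the trajectories of $X_N$ lie in $V^N$. For $x\in V^N$ the vector $\Pi_N\nabla F(x)$ is orthogonal to $Jx$. So on $V^N$, by (2.3),
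$$
dF(X_N)\ge\|\Pi_N\nabla F\|_0^2,\qquad \|X_N\|_0\le C\|\Pi_N\nabla F\|_0, \tag{3.1}
$$
where $C$ depends only on a bound for $\|x\|_2$.

Put $Q_N=X_N-L$. Then $Q_N=Q_N\circ\Pi_N$, and on $V^N$
$$
Q_N(x)=\Pi_N\big[c(x)+(T_x-1)(Lx+\Pi_Nc(x))\big].
$$
For $s>3/2$, the operator $T_x-1:V_{s-1}\to V_s$ is a bounded quadratic function of $x\in V_s$. Also $\|1-\Pi_N\|_{V_s\to V_{s'}}\le N^{s'-s}$ for $s'<s$. Together with (H) and Sobolev multiplication, this gives two facts.

**(A)** For $s>3/2$, the maps $Q_N:V_s\to V_s$ and each of their derivatives are bounded on bounded sets, uniformly in $N\le\infty$.

**(B)** For $s>s'>3/2$, we have $Q_N\to Q_\infty$ as maps $V_s\to V_{s'}$, with all derivatives, uniformly on bounded sets.

The next proposition is proved in Section 5.

**Proposition 3.2.** *Let $\kappa$ range over a compact smooth path of parameters, not necessarily generic.*

*(1) There is an $R$ such that all trajectories of $X$ satisfy $\|x(t)\|_2\le R$.*

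*(2) Let $B$ be the closed ball of radius $R+1$ in $V_2$. Let $x_j$ be a trajectory in $B$ of a convex combination of $X_{N_j}$ and $X_{N_j'}$, for the parameter $\kappa_j$. Then the $x_j$ are uniformly bounded in every $V_s$. If $N_j,N_j'\to\infty$ and $\kappa_j\to\kappa$, a subsequence converges in every $V_s$, locally uniformly in $t$, to a trajectory of $X$ for the parameter $\kappa$.*

We recall three facts about smooth flows on finite-dimensional manifolds [1], [2], [13]. A compact set is *isolating* if its maximal invariant subset lies in its interior.

- The homology of an index pair, called the *Conley homology*, depends only on the flow and this invariant subset.
- The Conley homology is constant along a path of flows for which a fixed compact set is isolating.
- Each isolating set contains an *isolating block* $U$ with the same invariant subset. This is a compact smooth domain, each boundary point of which is a transverse entrance, a transverse exit or an external tangency. With its exit set $U^-$ it forms an index pair.

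Let $-X_N$ generate a flow on the manifold $V^N\times_{S^1}\mathbf S$, acting trivially on $\mathbf S$ and cut off far outside $B$.

**Lemma 3.3.** *For all large $N$, the set $(B\cap V^N)\times_{S^1}\mathbf S$ is isolating. Its Conley homology $CH_*(\kappa,N)$ is independent of $N$ and of the point $\kappa$ on the path, up to shifts that do not depend on $n$.*

*Proof.* By Proposition 3.2 there is an $N_0$ such that, for $N'\ge N\ge N_0$, no trajectory in $B$ of a convex combination of $X_N$ and $X_{N'}$ touches $\partial B$. This proves the first claim.

It also shows that $CH_*(\kappa,N')$ can be computed from $X_N$ on $V^{N'}$. That flow is the product of the flow on $V^N$ and a linear hyperbolic flow. An index pair for it is the disc bundle, over an index pair in $V^N\times_{S^1}\mathbf S$, formed from the added eigenspaces, with the unstable sphere bundle included in the exit set. These bundles are orientable because $S^1$ is connected. The Thom isomorphism gives $CH_{*+e}(\kappa,N')\cong CH_*(\kappa,N)$, where $e$ is the dimension of the added negative eigenspaces.

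Given $\kappa$, choose $N\ge N_0$ so that $\pm N$ are not eigenvalues. For nearby parameters the spaces $V^N$ form a vector bundle. Trivialize it equivariantly and isometrically for $\|\cdot\|_2$. Continuation shows that $CH_*(\cdot,N)$ is constant near $\kappa$. Finitely many such neighbourhoods cover the path. ∎

The following comparison is proved in Section 4.

**Theorem 3.4.** *Let $\kappa$ be generic and $N$ large. There are an integer $m$ and, for each $n$, a finitely generated free complex $K$ such that*
$$
FH_*(\kappa;G)\cong H_*(K\otimes G),\quad FH^*(\kappa;G)\cong H^*(\mathrm{Hom}(K,G)),\quad H_*(K)\cong CH_{*+m}(\kappa,N).
$$
*Neither $m$ nor the lower bound on $N$ depends on $n$.*

*Proof of Theorem 3.1.* Join $\kappa_0$ to $\kappa_1$ by a path. By Lemma 3.3 and Theorem 3.4, the two complexes $K$ have the same homology, up to a shift $m_0$ independent of $n$. The universal coefficient theorem settles the case $\mathbf S=S^{2n-1}$.

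The pairs $(S_\alpha\times_{S^1}S^\infty,\ S_\alpha\times_{S^1}S^{2n-1})$ are $(2n-2)$-connected. Filtering by $\mu$, we see that in any fixed degree the groups for $S^\infty$ equal those for $S^{2n-1}$ with $n$ large. This settles the case $\mathbf S=S^\infty$.

Finally, a diffeomorphism of $spin^c$ manifolds transports a generic parameter together with its complex. ∎

**Remark 3.5.** The case $\mathbf S=S^1$ is the Bott-type theory of [17]. In [18] the de Rham and Cartan versions are compared with the singular version at a fixed parameter, and their invariance is deduced from Theorem 3.1. That deduction is unchanged.

## 4. Cellular version

Fix a generic parameter. We write $M_N$ for the spaces of trajectories of $X_N$ in $B$. A trajectory is *rigid* if it lowers $\mu$ by exactly one. The next proposition is proved in Section 6.

**Proposition 4.1.** *There are points $p_\alpha\in S_\alpha$, and points $q_\alpha\in S_\alpha\setminus\{p_\alpha\}$ for $\alpha\ne\theta$, such that the following hold for $N=\infty$ and for all large finite $N$.*

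*(1) The zeros of $X_N$ in $B$ form finitely many normally hyperbolic orbits, equivariantly identified with the $S_\alpha$. For finite $N$, the unstable space $E^u_\alpha\subset V^N$ at $p_\alpha$ has dimension $\mu(\alpha)+m$, with $m$ independent of $\alpha$.*

*(2) Every nonconstant trajectory in $B$ lowers $\mu$, and lowers it by at least two if it starts at $\theta$.*

*(3) The sets $M_N(p_\alpha,S_\beta)$ with $\mu(\alpha)-\mu(\beta)=1$, and $M_N(p_\alpha,q_\gamma)$ with $\mu(\alpha)-\mu(\gamma)=2$, are finite and transversally cut out. No $q_\gamma$ is reached from any $p_\alpha$ by one rigid trajectory or by two in succession.*

*(4) For finite $N$, these sets are in sign-preserving bijection with the sets for $N=\infty$, and corresponding end points converge as $N\to\infty$. The signs for finite $N$ come from suitable orientations of the unstable spaces, by the rule $E^u_\alpha\cong\mathbb R\dot u\oplus T_uM_N(p_\alpha,S_\beta)\oplus E^u_\beta$.*

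By symmetry, the rigid trajectories form finitely many circles. Each is mapped diffeomorphically by $\pi_-$, and also by $\pi_+$ unless it ends at $\theta$. Call $r\in S_\beta\setminus\{q_\beta\}$ *bad* if a rigid trajectory runs from $r$ to some $q_\gamma$. There are finitely many bad points.

Let $u\in M_N(p_\alpha,S_\beta)$ be rigid, with sign $\epsilon(u)$ and $\beta\neq\theta$. Let $I_u$ be the arc from $p_\beta$ to $\pi_+u$ in $S_\beta\setminus\{q_\beta\}$. By (3) this arc exists and its ends are not bad. For index differences one and two respectively, and $\gamma\ne\theta$, set
$$
d_{\alpha\beta}=\#M_N(p_\alpha,S_\beta),\qquad
v_{\alpha\gamma}=\#M_N(p_\alpha,q_\gamma)+\sum_u\epsilon(u)\,\#M_N(I_u,q_\gamma).
$$
The sum is over rigid trajectories from $p_\alpha$ to irreducible orbits. All counts are signed, and the last one changes sign when $I_u$ runs against the orientation of the circle. By (4), these integers are the same for all large $N\le\infty$.

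**Definition 4.2.** The group $K$ is freely generated by elements $\xi_{\alpha,l}$ of degree $\mu(\alpha)+2l$ and, for $\alpha\ne\theta$, elements $\eta_{\alpha,l}$ of degree $\mu(\alpha)+2l+1$. Here $0\le l<n$. With $\eta_{\theta,l}=\eta_{\alpha,-1}=0$, set
$$
\partial\xi_{\alpha,l}=\sum_\beta d_{\alpha\beta}\,\xi_{\beta,l}+\sum_\gamma v_{\alpha\gamma}\,\eta_{\gamma,l}-\eta_{\alpha,l-1},\qquad
\partial\eta_{\alpha,l}=-\sum_\beta d_{\alpha\beta}\,\eta_{\beta,l}. \tag{4.1}
$$

*Proof of Theorem 3.4.* We show that $K$ is the cellular complex of a filtration of $C$, using $N=\infty$, and of a filtration of an isolating block, using finite $N$. Either statement implies $\partial^2=0$ on $K$.

**Step 1. Weights.** Each point of $P_\alpha$ has a unique form $[r,z]$ in which the first nonzero coordinate $z_l$ of $z=(z_0,\dots,z_{n-1})$ is real and positive. Its *weight* is
$$
w[r,z]=\begin{cases}\mu(\alpha)+2l+1&\text{if } r=q_\alpha,\\ \mu(\alpha)+2l&\text{otherwise.}\end{cases}
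$$
The sets $\{w\le k\}$ are open. Each nonempty $Z_{\alpha,k}=P_\alpha\cap\{w=k\}$ is an open cell of codimension $k-\mu(\alpha)$, cooriented by $\mathbb C^l$ or by $TS_\alpha\oplus\mathbb C^l$.

A trajectory preserves $l$ and lowers $\mu$. Consequently:

$(*)$ *The weight at the end of a broken trajectory is at most the weight at its start $[r,z]$. It is strictly smaller unless $r$ is bad.*

Let $O_k$ be the open set obtained from $\{w\le k\}$ by deleting the points of weight $k$ with $r$ bad. Let $\Lambda_k$ be the free abelian group on the components of $O_k\cap\{w=k\}$. By the Thom isomorphism, intersection numbers give an identification
$$
\bigoplus_\alpha H_{k-\mu(\alpha)}\big(P_\alpha\cap O_k,\ P_\alpha\cap\{w<k\}\big)=\Lambda_k .
$$

**Step 2. The Floer complex.** Let $N=\infty$. By $(*)$, the chains in $\{w\le k\}$ form a subcomplex $\mathcal F_k\subset C$. Filter $\mathcal F_k/\mathcal F_{k-1}$ by $\mu$. On the graded pieces the differential is $\partial_O$, and each cell $Z_{\alpha,k}$ contributes one copy of $\mathbb Z$ in total degree $k$. So the homology of $\mathcal F_k/\mathcal F_{k-1}$ is a free group $\mathcal E_k$, concentrated in degree $k$.

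For chains in $O_k$, property $(*)$ gives $\partial=\partial_O$ modulo $\mathcal F_{k-1}$. We obtain a homomorphism $\Lambda_k\to\mathcal E_k$. It takes any choice of one component in each cell to a basis, since it does so on the graded pieces.

**Step 3. The block.** Let $N$ be finite, and let $U\subset(B\cap V^N)\times_{S^1}\mathbf S$ be an isolating block. Let $A$ be the closed set of points whose forward orbits stay in $U$, and let $\omega:A\to\bigsqcup P_\alpha$ be the limit map. The flow retracts $U\setminus A$ onto $U^-$, so $CH_*=H_*(U,U\setminus A)$.

By the length estimate (5.3) below, a forward orbit that starts close to $P_\alpha$ and converges to $P_\alpha$ stays close to it. The stable manifold theorem [7] then shows that $\omega^{-1}(P_\alpha)$ is an embedded submanifold, transverse to $\partial U$, on which $\omega$ is a submersion. Thus $\omega^{-1}(Z_{\alpha,k})$ has codimension $k+m$. We coorient it by the normal space of $Z_{\alpha,k}$ followed by the unstable space. For an open subset $Z$ of a cell, $\omega^{-1}(Z)$ has the homology of $Z$, since the flow pushes its compact subsets into the stable disc bundle over $Z$.

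Suppose that $y_j\to y$ in $A$ and $\omega(y_j)\to b$. By Lemma 5.2, either $\omega(y)=b$, or a broken trajectory runs from $\omega(y)$ to $b$. Together with $(*)$, this has two consequences.

First, $(w,\mu)\circ\omega$ is upper semicontinuous for the lexicographic order. So $U_k=U\setminus\omega^{-1}\{w>k\}$ is open. It is obtained from $U_{k-1}$ by adding the submanifolds $\omega^{-1}(Z_{\alpha,k})$ in order of increasing $\mu$, each closed in the open set obtained at that stage. By the Thom isomorphism, $H_*(U_k,U_{k-1})$ is a free group concentrated in degree $k+m$. We again call it $\mathcal E_k$.

Second, $U_k'=U_{k-1}\cup\omega^{-1}(O_k)$ is open, and the preimages of the components of $O_k\cap\{w=k\}$ are disjoint closed submanifolds of it. So intersection numbers identify $H_{k+m}(U_k',U_{k-1})$ with $\Lambda_k$. Again we obtain a homomorphism $\Lambda_k\to\mathcal E_k$ that takes one component in each cell to a basis.

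Both filtrations are finite. As in cellular homology, the complex $\mathcal E_*$ with the connecting homomorphism computes $H_*(C)$ in Step 2 and $CH_{*+m}$ in Step 3.

**Step 4. A common boundary rule.** Let $\sigma$ be a smooth map of a compact oriented manifold with corners, of dimension $k+1-\mu(\alpha)$, into $P_\alpha\cap O_{k+1}$. Make two assumptions:

- $\partial_O\sigma$ and the end points of all broken or unbroken trajectories issuing from $\sigma$ lie in $O_k$;
- the terms on the right of (2.5) meet $\{w=k\}$ in finitely many points, transversally, and not at trajectories with more than one piece.

Let $\langle\sigma\rangle\in\Lambda_{k+1}$ and $\langle\partial\sigma\rangle\in\Lambda_k$ record the intersection numbers of $\sigma$ and of the right side of (2.5). These numbers make sense for finite $N$ too. We claim that in both settings *the differential $\mathcal E_{k+1}\to\mathcal E_k$ takes the image of $\langle\sigma\rangle$ to the image of $\langle\partial\sigma\rangle$.*

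For $N=\infty$ this is the definition. For finite $N$, let $\widehat\sigma$ be the bundle over $\sigma$ of small unstable discs, with boundary spheres transverse to the flow. By $(*)$ it lies in $U'_{k+1}$ and meets $\omega^{-1}\{w=k+1\}$ only along its zero section. So it represents $\langle\sigma\rangle$.

The boundary of $\widehat\sigma$ lies in $U_k'$. It consists of $\widehat{\partial_O\sigma}$ and $(-1)^{\dim\sigma}$ times the sphere bundle. The first part has the intersection numbers of $\partial_O\sigma$. The points of $A$ in the sphere bundle correspond bijectively to the trajectories issuing from $\sigma$, and $\omega$ corresponds to $\pi_+$. By the orientation rule in Proposition 4.1(4), the second part therefore has the intersection numbers of the second term of (2.5). This proves the claim.

**Step 5. The computation.** Let
$$
e_l=\{z\in\mathbf S:\ z_l\ge0,\ z_j=0\text{ for }j>l\}.
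$$
This is a $2l$-disc, oriented by $\mathbb C^l$, with boundary $S^{2l-1}$. Let $o_l$ be its centre. At every other point of $e_l$, the first nonzero coordinate comes before $z_l$. For $r$ not bad, let $[r]_l\in\mathcal E_*$ be the image of the component containing $[r,o_l]$. The elements
$$
\xi_{\alpha,l}=[p_\alpha]_l,\qquad \eta_{\alpha,l}=[q_\alpha]_l
$$
form a basis of $\mathcal E_*$. We apply Step 4 three times. In each case, only trajectories over the centre $o_l$ can end at weight $k$, and the assumptions follow from Proposition 4.1(2) and (3).

(a) Let $\sigma=I_u\times e_l$, with $I_u\subset S_\beta$ and $k=\mu(\beta)+2l$. The arc misses $q_\beta$, so $\langle\sigma\rangle=0$. The boundary meets weight $k$ at the two ends of the arc and at the rigid trajectories from $I_u$ to the points $q_\gamma$. Hence
$$
[\pi_+u]_l=\xi_{\beta,l}+\sum_\gamma\#M_N(I_u,q_\gamma)\,\eta_{\gamma,l}.
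$$

(b) Let $\sigma=S_\alpha\times e_l$, with $\alpha\ne\theta$ and $k=\mu(\alpha)+2l$. It represents $\eta_{\alpha,l}$. Its ordinary boundary has weight less than $k$. A trajectory ends at weight $k$ exactly when it is rigid and ends at some $q_\beta$. Hence $\partial\eta_{\alpha,l}=-\sum_\beta d_{\alpha\beta}\,\eta_{\beta,l}$.

(c) Let $\sigma=p_\alpha\times e_l$, with $k=\mu(\alpha)+2l-1$. It represents $\xi_{\alpha,l}$. Since $[p_\alpha,\zeta o_{l-1}]=[\zeta^{-1}p_\alpha,o_{l-1}]$ for $\zeta\in S^1$, the ordinary boundary contributes $-\eta_{\alpha,l-1}$. The trajectories ending at weight $k$ are the rigid ones and those of index two that end at some $q_\gamma$. Hence
$$
\partial\xi_{\alpha,l}=-\eta_{\alpha,l-1}+\sum_{u\ \mathrm{rigid}}\epsilon(u)\,[\pi_+u]_l+\sum_\gamma\#M_N(p_\alpha,q_\gamma)\,\eta_{\gamma,l}.
$$

Substituting (a) into (c) gives (4.1). So $\mathcal E_*=K$ in both settings. With coefficients in $G$, the Thom isomorphisms of Step 2 give $\mathcal E_k\otimes G$ in homology and $\mathrm{Hom}(\mathcal E_k,G)$ in cohomology. The remaining assertions follow. ∎

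## 5. Compactness and exponential convergence

*Proof of Proposition 3.2.* All constants below are uniform along the path of parameters. Suppose that $\dot x+Lx=g$ and that $x$ is bounded in $V_0$. On an eigenspace with eigenvalue $\nu\ne0$, the path $x$ is the convolution of $g$ with a kernel bounded by $e^{-|\nu t|}$. The function $\sup_{|\nu|\ge1}|\nu|^{4/5}e^{-|\nu t|}$ is integrable in $t$, so
$$
\sup_t\|x\|_{s+4/5}\le C_s\big(\sup_t\|g\|_s+\sup_t\|x\|_0\big). \tag{5.1}
$$
For the 1-form component the last term can be dropped, because $*d$ is invertible on $\ker d^*$.

We first prove (2), for a ball of any radius. By (A) and repeated use of (5.1), the paths $x_j$ and $\dot x_j$ are bounded in every $V_s$. The Rellich and Arzelà–Ascoli theorems give a convergent subsequence. By (B), its limit is a trajectory of $X$.

For (1), let $x=(a,\phi)$ be a trajectory. To bound $\sup|\phi|$, we may pass to a limit of translates on which this supremum is attained, and put that limit in temporal gauge. Differentiating the spinor equation and using (2.1), we find that the curvature terms cancel:
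$$
\ddot\phi-\nabla_a^*\nabla_a\phi=\tau(\phi)\cdot\phi+\nabla H(a)\cdot\phi+(\tfrac14\mathrm{scal}-\lambda^2)\phi-2\lambda\dot\phi .
$$
At a maximum of $|\phi|$, the inner product with $\phi$ gives $0\ge\frac12|\phi|^4-C|\phi|^2$. So $\phi$ has a universal $L^\infty$ bound.

Return to $x$, in Coulomb gauge. The function $f$ of (2.2) is bounded in $L^{1,4}$, hence in $L^\infty\cap L^{1,2}$. Writing $\mathrm{pr}$ for the projection onto $\ker d^*$, we have
$$
\dot a-*da=-\mathrm{pr}\,\tau(\phi)-\nabla H(a),\qquad \dot\phi+\not\!\partial_0\phi=-a\cdot\phi-(\lambda+f)\phi .
$$
Apply (5.1) with $s=0$ to the first equation and then to the second. This bounds $x$ in $V_{4/5}$.

Now $L^{4/5,2}\cap L^\infty$ is an algebra. By (H), the first equation therefore bounds $a$ in $L^{8/5,2}\subset L^\infty$. The second then bounds $\phi$ in $L^{8/5,2}$. One more application of (5.1), using (A), bounds $x$ in $V_2$. ∎

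From now on the parameter is fixed and generic. The critical set is compact by Proposition 3.2, so it consists of finitely many orbits. Choose any points $p_\alpha\in S_\alpha$.

**Lemma 5.1.** *For large $N\le\infty$, the zeros of $X_N$ in $B$ are the orbits of points $p^N_\alpha$, which have the same stabilizers as the $p_\alpha$ and converge to them in every $V_s$. These orbits are normally hyperbolic. There are disjoint $V_2$-neighbourhoods $\mathcal O_\alpha$ of the $S_\alpha$ and a constant $C$, independent of $N$, such that*
$$
|F(x)-F(p_\alpha^N)|\le C\|\Pi_N\nabla F(x)\|_0^2\qquad\text{for }x\in\mathcal O_\alpha\cap V^N. \tag{5.2}
$$

*Proof.* By (3.1), $X_N$ has the same zeros as $L+\Pi_Nc\Pi_N$. Let $\Sigma=(Jp_\alpha)^\perp$, with completions $\Sigma_s$. Every point near $S_\alpha$ can be rotated to a point of $\Sigma$ near $p_\alpha$. Let $\Phi_N:\Sigma_2\to\Sigma_1$ be $L+\Pi_Nc\Pi_N$ followed by orthogonal projection. The projection creates no new zeros near $p_\alpha$, because $(L+\Pi_Nc\Pi_N)(x)$ is orthogonal to $Jx$.

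As in (B), $\Phi_N\to\Phi_\infty$ in $C^1$. By nondegeneracy, $d\Phi_\infty(p_\alpha)$ is invertible. So $\Phi_N$ has a unique zero $p_\alpha^N$ in a fixed neighbourhood of $p_\alpha$. For $\alpha=\theta$, uniqueness makes it a fixed point of $S^1$. Proposition 3.2 excludes other zeros in $B$ and gives convergence in every $V_s$. Modulo the orbit direction, $dX_N(p^N_\alpha)$ is the product of a positive symmetric operator, by (2.3), and an invertible symmetric one. This gives normal hyperbolicity.

The operators $dc(x)$ and their differences are $L^2$-symmetric. By duality and interpolation, their norms on $V_0$ and $V_1$ are bounded by their norms on $V_2$. Hence, for $N$ large and $x\in\Sigma\cap V^N$ close to $p_\alpha$ in $V_2$, the operator $d\Phi_N(x):\Sigma_1\to\Sigma_0$ is close to the invertible operator $d\Phi_\infty(p_\alpha)$. It follows that
$$
\|x-p^N_\alpha\|_1\le C\|\Pi_N\nabla F(x)\|_0.
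$$
Taylor's formula gives $|F(x)-F(p^N_\alpha)|\le C\|x-p^N_\alpha\|_1^2$, and (5.2) follows. ∎

For $r=\zeta p_\alpha$ we write $r^N=\zeta p_\alpha^N$. This is the identification in Proposition 4.1(1).

Suppose that a solution $x$ stays in $\mathcal O_\alpha\cap V^N$ during an interval $I$. Put $E(t)=F(x(t))-F(p^N_\alpha)$. By (3.1) and (5.2),
$$
-C\dot E\ge|E|,\qquad -C\dot E\ge|E|^{1/2}\|\dot x\|_0 .
$$
Integrate the second inequality separately where $E>0$ and where $E<0$. This gives
$$
\int_I\|\dot x\|_0\,dt\le C\sup_I|E|^{1/2}. \tag{5.3}
$$
If $I$ is a half-line, the first inequality and the boundedness of $E$ force $E$ to decay exponentially. By (5.3), $x$ then converges exponentially in $V_0$. For a trajectory in $B$, interpolation with the uniform $V_4$ bound gives exponential convergence in $V_3$, and the equation gives exponential decay of $\dot x$ in $V_2$. The rate and the constants do not depend on $N$. We take $\delta$ smaller than this rate.

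By compactness and (3.1), the limit sets of a trajectory in $B$ consist of zeros. So each of its ends enters some $\mathcal O_\alpha$ and stays there, and the preceding estimates apply.

**Lemma 5.2.** *Let $u_j$ be nonconstant trajectories of $X_{N_j}$ in $B$, where $N_j\to\infty$ and $N_j=\infty$ is allowed. Along a subsequence, translates of $u_j$ converge locally to the pieces of a broken trajectory $(u^1,\dots,u^k)$ of $X$, with $\pi_-u_j\to\pi_-u^1$ and $\pi_+u_j\to\pi_+u^k$. If $k=1$, then after translation $u_j-(1-\chi)\pi_-u_j-\chi\pi_+u_j$ converges in $\mathcal W$.*

*For a fixed large finite $N$, forward orbits in $B\cap V^N$ have broken limits in the same sense. The first piece is then the forward orbit, possibly constant, of the limit of the initial points.*

*Proof.* Choose a subsequence and times $t^1_j<\dots<t^k_j$, with differences tending to infinity, such that each $u_j(\cdot+t^i_j)$ converges locally to a nonconstant trajectory $u^i$. Since $F$ decreases, $k$ is less than the number of critical orbits. Take $k$ as large as possible.

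Given $\varepsilon>0$, there is then a $t_*$ such that, for large $j$, the point $u_j(t)$ is $\varepsilon$-close in $V_2$ to the critical set whenever $|t-t^i_j|\ge t_*$ for all $i$. Otherwise Proposition 3.2 would produce a further piece. On each of these $k+1$ intervals, $u_j$ stays in one $\mathcal O_\alpha$, and by (5.3) its length there is $O(\varepsilon)$. This proves that the end points match and converge.

We have $k\ge1$, since otherwise $u_j$ would begin and end on the same orbit. If $k=1$, local convergence and uniform exponential decay give convergence in $\mathcal W$. For forward orbits, use the same argument with $t^1_j=0$. ∎

## 6. Persistence of trajectories

*Proof of Proposition 4.1.* Lemma 5.1 gives the first sentence of (1). The rest takes three steps.

**Step 1. The marked points.** For $N=\infty$, the manifold $M(p_\alpha,S_\beta)$ has dimension $\mu(\alpha)-\mu(\beta)-1$, and it carries a free circle action if $\alpha=\theta$. This proves (2) for $N=\infty$. Lemma 5.2 then gives (2) for large $N$.

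When $\mu(\alpha)-\mu(\beta)=1$, the same lemma shows that $M(p_\alpha,S_\beta)$ is compact, hence finite. So only finitely many points are reached from the $p_\alpha$ by one rigid trajectory or by two in succession. Choose $q_\gamma\neq p_\gamma$ outside this finite set. By Sard's theorem, we may also take it to be a regular value of $\pi_+$ on every one-dimensional $M(p_\alpha,S_\gamma)$.

**Step 2. The bijections.** Define $\Psi_N:S_\beta\times\mathcal W\to\mathcal W'$ by
$$
\Psi_N(r,v)=\dot x+X_N(x),\qquad x=(1-\chi)p_\alpha^N+\chi r^N+v .
$$
Its zeros are the parametrized trajectories from $p_\alpha^N$ to the orbit of $p^N_\beta$. For $N=\infty$, its derivative at a zero $u$ is $D_u$.

For $t\ge1$ we have $\Psi_N=\dot v+Lv+Q_N(r^N+v)-Q_N(r^N)$, and similarly for $t\le-1$. Also $\mathcal W$ embeds in $L^\infty(\mathbb R,V_{5/2})$. Hence (A), and (B) with $(s,s')=(5/2,2)$, show that the maps $\Psi_N$ are $C^1$ and converge to $\Psi_\infty$ in $C^1$ on bounded sets.

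Let $u$ represent an element of one of the sets in (3), for $N=\infty$. Remove translations by the condition $\langle x(0)-u(0),\dot u(0)\rangle_{L^2}=0$. In the case of index difference two, also fix $r=q_\gamma$. By genericity and Step 1, the restricted derivative of $\Psi_\infty$ at $u$ is invertible. So for large $N$ the restricted $\Psi_N$ has exactly one zero $u_N$ in a fixed neighbourhood of $u$. This zero is regular, lies in $B$, and converges to $u$.

Conversely, take a sequence in $M_{N_j}(p_\alpha,S_\beta)$ or $M_{N_j}(p_\alpha,q_\gamma)$, with $N_j\to\infty$. By (2) and the choice of $q_\gamma$, its broken limit has only one piece $u$. By Lemma 5.2, suitable translates of a subsequence eventually lie in the neighbourhood just described, and hence equal $u_{N_j}$.

Taking $N_j=\infty$ shows that the sets for $N=\infty$ are finite. Taking $N_j$ finite shows that $u\mapsto u_N$ is a bijection for large $N$. End points converge, so the last assertion of (3) also persists. For finite $N$, regularity says that the unstable manifold of $p_\alpha$ is transverse to the stable manifold of $S_\beta$, or of $q_\gamma$, respectively.

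**Step 3. Indices and signs.** The operators $dX_N(r^N)+\delta:V_3\to V_2$ converge in norm to $dX(r)+\delta$. For large $N$, no operator on the segment between them has imaginary spectrum. The negative eigenspace of $dX_N(p_\alpha^N)+\delta$ in $V^N$ is $E^u_\alpha$.

Given $r\in S_\alpha$ and $r'\in S_\beta$, consider the operators (2.4) whose limits lie on the segments belonging to $r$ and $r'$. They form a convex set of Fredholm operators. They therefore all have index $\mu(\alpha)-\mu(\beta)$, and the given coherent orientation extends to all of them, continuously in $r$ and $r'$.

Among these operators are the direct sums of an ordinary differential operator on $V^N$ with the invertible operator $\partial_t+L+\delta$ on $(V^N)^\perp$. Such a sum has index $\dim E^u_\alpha-\dim E^u_\beta$. This completes the proof of (1).

The determinant line of such a sum is $\det E^u_\alpha\otimes(\det E^u_\beta)^*$, compatibly with concatenation [14, Chapter 3 and Appendix B]. Orient $E^u_\theta$ arbitrarily, and orient $E^u_\alpha$ by the coherent orientation for the pair $(\alpha,\theta)$. By coherence, the rule in (4) then gives the coherent orientation for every pair.

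Finally, the operators $\partial_t+dX_N(u_N)+\delta$ converge in norm to the surjective operator $\partial_t+dX(u)+\delta$. So their oriented kernels converge. By Step 2, so do the vectors $\dot u_N$ and the derivatives of $\pi_+$. Hence $u_N$ and $u$ have the same sign for large $N$. This proves (4). ∎
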